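\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\Ci}{\mathcal{C}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rg}{\mathrm{reg}}
\newcommand{\sg}{\mathrm{sing}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prp}[Teo]{Proposition}
\newtheorem{Lmm}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}

\title{A short solution of the boundary problem\\
for holomorphic chains in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Currents have been a basic tool in analytic geometry since King \cite{king} and
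Harvey and Shiffman \cite{HS} identified the holomorphic chains among the
rectifiable currents. Harvey and Lawson \cite{HL} then described their
boundaries: in $\C^n$, a compact oriented manifold of odd dimension at least $3$
bounds a holomorphic chain exactly when it is maximally complex. The metric
currents of Ambrosio and Kirchheim \cite{AK} give a meaning to the same problem
in infinite dimension.

\subsection*{Many sheets}

Mongodi's thesis culminates in an extension of the Harvey--Lawson theorem to a
complex Hilbert space $H$ (\cite[Theorem 5.3.6]{thesis}, see also \cite{Mo}). It
concerns a compact, oriented, maximally complex $\Ci^2$ manifold $M\subset H$ of
dimension $2p-1\geq3$, and assumes that some orthogonal projection
$\pi:H\to\C^p$ immerses $M$ with transverse self-intersections. The conclusion
is that $M$ bounds a unique holomorphic $p$-chain of finite mass with relatively
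compact support.

The proof, which is the only one we know of, solves the problem for the
finite-dimensional projections of $M$. It writes the solutions as unions of
sheets over the components of $\C^p\setminus\pi(M)$ and assembles these sheets
coordinate by coordinate. To bound the mass, it establishes their regularity at
the boundary, estimates their derivatives, and applies an infinite-dimensional
Wirtinger formula. Whether the assumption on $\pi$ can be dropped is asked at
the end of \cite{thesis} and again by Mongodi and Saracco \cite{MS}.

\subsection*{One sheet}

We give a simpler proof, which makes no use of $\pi$ and works for $\Ci^1$
manifolds.

\medskip

\noindent{\bf Theorem.} \emph{Let $p\geq2$ and let $M$ be a compact, oriented,
maximally complex $\Ci^1$ submanifold of a complex Hilbert space $H$, of
dimension $2p-1$ and without boundary. Among the holomorphic $p$-chains in
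$H\setminus M$ which have finite mass and relatively compact support in $H$,
exactly one satisfies $dT=[M]$ in $H$.}

\medskip

The idea is to treat one connected component of $M$ at a time. For connected
$M$, the solution for the $n$-th projection of $M$ is, up to sign, a single
irreducible variety $V_n$. Degrees of holomorphic maps are positive, so
uniqueness in finite dimension forces $V_m$ to lie over $V_n$ with exactly one
sheet when $m\geq n$. All the further coordinates are then holomorphic functions
on one space, the normalization of $V_n$, and together they parametrize the
solution in $H$. The mass is bounded by Stokes' formula, with a constant
independent of $n$. We never have to match sheets, to estimate derivatives or to
study regularity at the boundary.

\subsection*{Debts and directions}

Like \cite{thesis}, we start from the Harvey--Lawson theorem in $\C^n$, but we
need only its existence and uniqueness assertions. No result of
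\cite{thesis, Mo} is used. We do borrow three ideas from those works: embedding
$M$ by a linear map of finite rank, controlling the tail of the coordinates by
the maximum principle (also in \cite{MS}), and recovering a current from its
projections. The normalization of a Harvey--Lawson variety is used, for another
purpose, in \cite{HLadd}. Proposition \ref{prp_image} is a special case of
Ruget's direct image theorem (\cite{Ru}, see also \cite[Chapter III]{BM}), which
\cite{thesis} quotes; we include a proof by standard arguments and claim no
novelty for it.

The first section recalls definitions and the finite-dimensional theory. The
second deals with finite maps on analytic sets in $H$. The third proves the
theorem.

\section{Basic notions}

\subsection{Finite maps and normalization}

Complex spaces are reduced and finite-dimensional. A holomorphic map is
\emph{finite} if it is proper and has finite fibres. We use the following
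classical facts, for which we refer to \cite{GR}.
\begin{enumerate}
\item[(A)] If $\phi:Y\to Z$ is finite, then $\phi_*\Ol_Y$ is coherent and
$\phi(Y)$ is analytic, of pure dimension $p$ if $Y$ is. If $Y$ is irreducible,
so is $\phi(Y)$, and outside a nowhere dense analytic subset of $\phi(Y)$ the
map $\phi$ is a covering with $q\geq1$ sheets.
\item[(B)] An irreducible space $V$ has a normalization $\nu:Y\to V$, which is
finite, onto, and biholomorphic over $V_\rg$. Uniform limits of holomorphic
functions on $Y$ are holomorphic. If $V'$ is irreducible and $\phi:V'\to V$ is
finite, onto and one-sheeted, there is a unique holomorphic map $\nu':Y\to V'$
with $\phi\circ\nu'=\nu$, and $\nu'$ is onto.
\end{enumerate}
The last assertion is the uniqueness of normalization: composing the
normalization of $V'$ with $\phi$ gives a normalization of $V$.

\subsection{Currents and chains}

Our conventions are those of \cite{thesis}. A closed subset $X$ of an open set
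of $H$ is \emph{analytic} if it is locally an analytic subset of a
finite-dimensional complex submanifold of $H$. It is then a complex space, on
which every $\lambda\in H^*$ is holomorphic.

Throughout, $M\subset H$ is a compact oriented $\Ci^1$ submanifold without
boundary, of dimension $2p-1\geq3$. It is \emph{maximally complex} if
$$\int_M f\,d\lambda_1\wedge\ldots\wedge d\lambda_r\wedge
d\bar\mu_1\wedge\ldots\wedge d\bar\mu_s=0$$
whenever $r+s=2p-1$, $|r-s|>1$, $f$ is Lipschitz and $\lambda_i,\mu_j\in H^*$.
The MC-cycles of \cite{thesis} satisfy this by definition, and in $\C^n$ it is
the condition of \cite{HL}. It passes to the connected components of $M$, and to
the image of $M$ under a continuous complex linear map which embeds $M$.

A \emph{holomorphic $p$-chain} in $H\setminus M$ is a sum $S=\sum m_j[X_j]$,
where the $X_j$ are the irreducible components of an analytic set
$X\subset H\setminus M$ of pure dimension $p$, and $m_j\in\Z\setminus\{0\}$. If
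its mass $\mass(S)=\sum|m_j|\Ha^{2p}(X_j)$ is finite, integration over $X_\rg$
makes $S$ a rectifiable metric current in $H$. In finite dimension its metric
boundary agrees with the classical one, as one sees by mollifying the test
functions. We call $S$ a \emph{filling} of $M$ if it has finite mass, $X$ is
relatively compact in $H$, and $dS=[M]$. In that case $X\cup M$ is compact.

Given an orthonormal sequence in $H$, let $P_n$ be the orthogonal projection
onto the span $H_n$ of its first $n$ vectors, and let $H_\infty$ be the closure
of $\bigcup H_n$. (If $\dim H<\infty$, we take $H_n=H$ for large $n$.) Any
compact set lies in $H_\infty$ for a suitable sequence. The $P_n$ are
$1$-Lipschitz and converge to the identity uniformly on compact subsets of
$H_\infty$. By the continuity and locality of metric currents
\cite[Theorem 3.5]{AK},
\begin{equation}\label{eq_weak}
(P_n)_\sharp S\to S\quad\textrm{weakly, for every metric current $S$ supported
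in }H_\infty\;.
\end{equation}

\subsection{The finite-dimensional case}

\begin{Teo}[{Harvey--Lawson, \cite[Theorem 8.1]{HL}}]\label{teo_HL}
If $M\subset\C^n$ is maximally complex, it has exactly one filling.
\end{Teo}

The following consequences are well known.

\begin{Cor}\label{cor_conn}
If moreover $M$ is connected, its filling is $\pm[V]$ with $V$ irreducible. The
set $V$ lies in the convex hull of $M$ and, if $|x|\leq R$ on $M$, then
$2p\,\Ha^{2p}(V)\leq R\,\Ha^{2p-1}(M)$.
\end{Cor}
\pf Let $V$ be an irreducible component of the filling $T$. Then $d[V]$ is a
closed integral flat $(2p-1)$-chain supported in $M$. By the constancy theorem
\cite[4.1.31]{Fe}, such a chain equals $k[M]$ with $k\in\Z$. Thus $[V]+(1-k)T$
is also a filling, so $[V]=kT$ by uniqueness, and $k=\pm1$.

The set $V$ is not compact, so its closure meets $M$. By the maximum principle,
the real part of any linear form attains its maximum over $V\cup M$ on $M$.
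Hence $V$ lies in the convex hull of $M$.

Finally, let $\omega$ be the standard K\"ahler form and let $\alpha$ be the
contraction of $\omega^p/p!$ with the position vector. Then
$d\alpha=2p\,\omega^p/p!$, and $\alpha$ has comass at most $R$ on $M$ by
Wirtinger's inequality. Therefore
$2p\,\Ha^{2p}(V)=[V](d\alpha)=\pm\int_M\alpha\leq R\,\Ha^{2p-1}(M)$. $\Box$

\section{Finite maps and analytic sets in Hilbert spaces}

\subsection{Projections}

When $M\subset H_\infty$, we set
$$M_n=P_n(M)\;,\qquad \delta_n=\max_{x\in M}|x-P_nx|\;,$$
so that $\delta_n\to0$.

\begin{Lmm}\label{lmm_emb}
If $M\subset H_\infty$, there is $n_0$ such that $P_n$ embeds $M$ for every
$n\geq n_0$.
\end{Lmm}
\pf The unit tangent vectors of $M$ form a compact subset of $H_\infty$, so some
$P_k$ is an immersion on $M$. By compactness, there is $\eta>0$ such that $P_k$
separates distinct points of $M$ at distance less than $\eta$. Both properties
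pass to $P_n$ for $n\geq k$. Once $2\delta_n<\eta$, the map $P_n$ separates the
remaining pairs as well. $\Box$

\begin{Prp}\label{prp_proj}
Let $S$ be a filling of $M$, with underlying analytic set $X$, and let $P$ be an
orthogonal projection of finite rank which embeds $M$. Then
$$P:X\setminus P^{-1}(PM)\longrightarrow PH\setminus PM$$
is finite, and $P_\sharp S$ is a filling of $PM$ in $PH$. It is given by
\begin{equation}\label{eq_push}
P_\sharp S=\sum_k m_kq_k[P(Z_k)]\;,
\end{equation}
where the $Z_k$ are the irreducible components of $X\setminus P^{-1}(PM)$, $m_k$
is the multiplicity of $S$ on $Z_k$, and $q_k\geq1$ is the number of sheets of
$P|_{Z_k}$.
\end{Prp}
\pf The map is proper because $X\cup M$ is compact. Its fibres are compact
complex spaces whose points are separated by holomorphic functions, so they are
finite. The part of $S$ lying over $PM$ has zero pushforward, because
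$\Ha^{2p}(PM)=0$. Now (A) and the area formula give (\ref{eq_push}), and the sum
is locally finite by properness. Thus $P_\sharp S$ is a holomorphic $p$-chain in
$PH\setminus PM$. It has finite mass, bounded support and boundary
$P_\sharp[M]=[PM]$. $\Box$

\subsection{Images}

\begin{Prp}\label{prp_image}
Let $P$ be an orthogonal projection of finite rank, $U\subset PH$ an open set
and $Y$ a complex space of pure dimension $p$. Suppose that $F:Y\to H$ is such
that $\lambda\circ F$ is holomorphic for all $\lambda\in H^*$, and that
$\nu=P\circ F$ is a finite map from $Y$ to $U$. Then $F(Y)$ is an analytic
subset of $P^{-1}(U)$, of pure dimension $p$.
\end{Prp}
\pf Fix $z\in U$. By (A), $(\nu_*\Ol_Y)_z$ is a finite module over the
Noetherian ring $\Ol_{U,z}$. The submodule generated by all the $\lambda\circ F$
is therefore generated by finitely many of them, say
$\lambda_1\circ F,\ldots,\lambda_r\circ F$.

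Let $B_k\subset U$ be balls centred at $z$ with radii tending to $0$, and let
$A^2(B_k)$ be the Hilbert space of square-integrable holomorphic functions on
$B_k$. Consider the closed subspace $W_k$ of $H^*\oplus A^2(B_k)^r$ formed by
the $(\lambda,a_1,\ldots,a_r)$ with
$$\lambda\circ F=\sum_{i=1}^r(a_i\circ\nu)(\lambda_i\circ F)\qquad\textrm{on }
\nu^{-1}(B_k)\;.$$
The images of the maps $W_k\to H^*$ cover $H^*$. By Baire's theorem one of these
images is not meagre, and by the open mapping theorem the corresponding map is
onto. Fix such a $k$ and write $B=B_k$. Since $W_k$ is a Hilbert space, the map
has a bounded linear right inverse
$\lambda\mapsto(\lambda,a_1^\lambda,\ldots,a_r^\lambda)$. For $w\in B$, define
$b_i(w)\in H$ by $\lambda(b_i(w))=a_i^\lambda(w)$ for all $\lambda\in H^*$. The
maps $b_i:B\to H$ are weakly holomorphic, hence holomorphic, and
$$x=\sum_{i=1}^r\lambda_i(x)\,b_i(Px)\qquad\textrm{for every }
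x\in F(Y)\cap P^{-1}(B)\;.$$

Choose an orthogonal projection $Q$ of finite rank with $PQ=P$ and
$\lambda_i\circ Q=\lambda_i$ for all $i$. The last formula shows that
$F(Y)\cap P^{-1}(B)$ is contained in the graph of the holomorphic map
$$D=QH\cap P^{-1}(B)\longrightarrow(QH)^\perp\;,\qquad
w\longmapsto(\mathrm{Id}-Q)\sum_{i=1}^r\lambda_i(w)\,b_i(Pw)\;.$$
This graph is a closed finite-dimensional submanifold of $P^{-1}(B)$, and our
set is the part of it lying over $QF(\nu^{-1}(B))$. The map
$Q\circ F:\nu^{-1}(B)\to D$ is finite, because its composition with $P$ is
finite. By (A), its image is analytic in $D$, of pure dimension $p$. $\Box$

\section{Boundaries of holomorphic chains}

Suppose for the moment that $M\subset H_\infty$ is connected and maximally
complex, and consider only indices at least $n_0$. By Corollary \ref{cor_conn},
the filling of $M_n$ in $H_n$ is $\epsilon_n[V_n]$, with $\epsilon_n=\pm1$ and
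$V_n$ irreducible. We write
$$K_n=V_n\cup M_n\;,\qquad \Omega_n=H\setminus P_n^{-1}(M_n)\;.$$
The set $K_n$ is compact and $\Omega_n$ is open. The whole construction rests on
the next observation.

\begin{Prp}\label{prp_one}
Let $m\geq n$. Then $\epsilon_m=\epsilon_n$, the space $V_m\cap\Omega_n$ is
irreducible, and $P_n:V_m\cap\Omega_n\to V_n$ is finite, onto and one-sheeted.
Moreover,
\begin{equation}\label{eq_tail}
P_n(K_m)\subset K_n\qquad\textrm{and}\qquad|z-P_nz|\leq\delta_n\quad
\textrm{for all }z\in K_m\;.
\end{equation}
\end{Prp}
\pf Apply Proposition \ref{prp_proj} in $H_m$ to the filling of $M_m$. Since the
filling of $M_n$ is unique,
$$\epsilon_n[V_n]=\epsilon_m\sum_kq_k[P_n(Z_k)]\;,$$
where the $Z_k$ are the irreducible components of $V_m\cap\Omega_n$. The $q_k$
are positive integers, so nothing cancels. Hence the sum has a single term, with
$q_k=1$ and $P_n(Z_k)=V_n$, and the signs agree. This also gives the inclusion
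in (\ref{eq_tail}). The inequality holds on $M_m$, hence on its convex hull,
which contains $K_m$. $\Box$

\begin{Teo}\label{teo_main}
Every maximally complex $M\subset H$ has exactly one filling $T$. If
$|x|\leq R$ on $M$, then $2p\,\mass(T)\leq R\,\Ha^{2p-1}(M)$.
\end{Teo}
\pf Let $T$ and $T'$ be two fillings, and choose $H_\infty$ containing $M$ and
both supports. By Lemma \ref{lmm_emb}, Proposition \ref{prp_proj} and Theorem
\ref{teo_HL}, $(P_n)_\sharp T=(P_n)_\sharp T'$ for large $n$. So $T=T'$ by
(\ref{eq_weak}).

For existence, choose $H_\infty\supset M$ and assume first that $M$ is
connected. With the notation above, let $\epsilon$ be the common value of the
$\epsilon_n$ and set
$$K=\{x\in H_\infty\ :\ P_mx\in K_m\textrm{ for all }m\geq n_0\}\;,\qquad
X=K\setminus M\;.$$
We show that $\epsilon[X]$ is a filling of $M$.

\step{The set $K$ is compact.} It is closed and contains $M$. Letting
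$m\to\infty$ in (\ref{eq_tail}) with $z=P_mx$, we get $|x-P_nx|\leq\delta_n$ for
$x\in K$. Thus $K$ lies within distance $\delta_n$ of the compact set $K_n$ for
every $n$, and is totally bounded.

\step{The normalization of $V_n$ parametrizes $X\cap\Omega_n$.} Fix $n$ and let
$\nu:Y\to V_n$ be the normalization. By Proposition \ref{prp_one} and (B), for
each $m\geq n$ there is a unique holomorphic map $F_m:Y\to V_m\cap\Omega_n$ with
$P_nF_m=\nu$, and it is onto. If $m\geq l\geq n$, then $P_lF_m$ takes values in
$K_l\cap\Omega_n=V_l\cap\Omega_n$ and lifts $\nu$, so $P_lF_m=F_l$. By
(\ref{eq_tail}), $|F_m-F_l|\leq\delta_l$. The $F_m$ therefore converge uniformly
to a map $F:Y\to H_\infty$, with $P_mF=F_m$ for $m\geq n$ and $\lambda\circ F$
holomorphic for every $\lambda\in H^*$. We claim that
\begin{equation}\label{eq_param}
F(Y)=K\cap\Omega_n=X\cap\Omega_n\;.
\end{equation}
The second equality holds because $\Omega_n$ does not meet $M$. We have
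$F(Y)\subset\Omega_n$, and $P_mF(Y)\subset K_m$ for $m\geq n$, hence for all
$m\geq n_0$ by (\ref{eq_tail}). Conversely, let $x\in K\cap\Omega_n$. For each
$m\geq n$ the point $P_mx$ lies in $V_m\cap\Omega_n$, so $P_mx=F_m(y_m)$ for
some $y_m$ in the finite set $\nu^{-1}(P_nx)$. Some point $y$ occurs infinitely
often among the $y_m$, and then $x=F(y)$.

\step{The set $X$ is analytic.} By (\ref{eq_param}) and Proposition
\ref{prp_image}, applied with $U=H_n\setminus M_n$, the set $X\cap\Omega_n$ is
analytic in $\Omega_n$, of pure dimension $p$. Each $x\in X$ lies in $\Omega_n$
for large $n$, since $\dist(P_nx,M_n)\geq\dist(x,M)-2\delta_n$. As $X$ is closed
in $H\setminus M$, it is an analytic subset of $H\setminus M$.

\step{The set $X$ has finite volume.} Let $z\in H_n$ lie outside the
$\Ha^{2p}$-null set $M_n\cup(V_n)_\sg$. By (\ref{eq_param}), the fibre
$X\cap P_n^{-1}(z)$ is $F(\nu^{-1}(z))$, which is a single point if $z\in V_n$
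and is empty otherwise. If $J_n$ is the Jacobian of $P_n$ on $X_\rg$, the area
formula and Corollary \ref{cor_conn} give
$$\int_{X_\rg}J_n\,d\Ha^{2p}=\Ha^{2p}(V_n)\leq\frac{R}{2p}\,\Ha^{2p-1}(M_n)
\leq\frac{R}{2p}\,\Ha^{2p-1}(M)\;.$$
The tangent spaces of $X_\rg$ are finite-dimensional subspaces of $H_\infty$, so
$J_n\to1$ pointwise. By Fatou's lemma, $\Ha^{2p}(X)$ satisfies the same bound.

\step{The boundary of $T=\epsilon[X]$ is $[M]$.} Holomorphic maps preserve
orientation, so the same count of fibres gives $(P_n)_\sharp T=\epsilon[V_n]$.
The boundary operator is weakly continuous. Using (\ref{eq_weak}) for $T$ and
for $[M]$, we obtain
$$dT=\lim_{n\to\infty}d(\epsilon[V_n])=\lim_{n\to\infty}[M_n]=[M]\;.$$

\step{The general case.} Let $M^1,\ldots,M^k$ be the connected components of
$M$, let $\pm[X^i]$ be their fillings, and let $T$ be the sum of these. Then $T$
has compact support, boundary $[M]$ and the stated bound on its mass. It remains
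to see that $\bigcup X^i\setminus M$ is analytic in $H\setminus M$. Put again
$\Omega_n=H\setminus P_n^{-1}(M_n)$. For large $n$, the maps
$P_n:X^i\cap\Omega_n\to H_n\setminus M_n$ are finite by Proposition
\ref{prp_proj}. Proposition \ref{prp_image}, applied to the disjoint union of
the spaces $X^i\cap\Omega_n$, shows that their union is analytic in $\Omega_n$.
As before, each point of $\bigcup X^i\setminus M$ lies in $\Omega_n$ for large
$n$. Hence $T$ is a holomorphic $p$-chain in $H\setminus M$. $\Box$

\section*{Loose ends}

Theorem \ref{teo_main} contains \cite[Theorem 5.3.6]{thesis} and shows that the
assumption of a projection with transverse self-intersections is unnecessary.
The argument leaves two questions untouched.
\begin{enumerate}
\item How regular is the filling along $M$? This is not part of the statement in
\cite{thesis}, and our construction avoids it altogether.
\item Does the theorem hold in Banach spaces, as asked in \cite{MS}? Our bound
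on the mass depends on the K\"ahler form, and would need a substitute.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AK} L. Ambrosio and B. Kirchheim, \emph{Currents in metric spaces},
Acta Math., 185 (2000), pp.~1--80.

\bibitem{BM} D. Barlet and J. Magn\'usson, \emph{Cycles analytiques complexes
I}, Cours Sp\'ecialis\'es 22, Soci\'et\'e Math\'ematique de France, Paris, 2014.

\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, New York,
1969.

\bibitem{GR} H. Grauert and R. Remmert, \emph{Coherent analytic sheaves},
Springer, Berlin, 1984.

\bibitem{HL} F. R. Harvey and H. B. Lawson, Jr., \emph{On boundaries of complex
analytic varieties, I}, Ann. of Math., 102 (1975), pp.~223--290.

\bibitem{HLadd} F. R. Harvey and H. B. Lawson, Jr., \emph{Addendum to Theorem
10.4 in ``Boundaries of analytic varieties''}, arXiv:math/0002195, 2000.

\bibitem{HS} F. R. Harvey and B. Shiffman, \emph{A characterization of
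holomorphic chains}, Ann. of Math., 99 (1974), pp.~553--587.

\bibitem{king} J. R. King, \emph{The currents defined by analytic varieties},
Acta Math., 127 (1971), pp.~185--220.

\bibitem{thesis} S. Mongodi, \emph{Applications of metric currents to complex
analysis}, PhD thesis, Scuola Normale Superiore, Pisa, arXiv:1212.1113, 2012.

\bibitem{Mo} S. Mongodi, \emph{Positive metric currents and holomorphic chains
in Hilbert spaces}, Rev. Mat. Iberoam., 31 (2015), pp.~1231--1262;
arXiv:1207.5244.

\bibitem{MS} S. Mongodi and A. Saracco, \emph{Non compact boundaries of complex
analytic varieties in Hilbert spaces}, Complex Manifolds, 1 (2014), pp.~34--44;
arXiv:1211.4646.

\bibitem{Ru} G. Ruget, \emph{\`A propos des cycles analytiques de dimension
infinie}, Invent. Math., 8 (1969), pp.~267--312.

\end{thebibliography}

\end{document}
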